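\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\tfrac12}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dw}{\,\mathrm{d}w}
\newcommand{\dmu}{\,\mathrm{d}\mu(\lambda)}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal functions and a maximum principle]{Extremal functions of exponential type\\ and a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A30, 41A52. Secondary 41A05, 41A44.}
\keywords{best approximation, exponential type, interpolation, maximum principle}

\begin{abstract}
Carneiro and Vaaler found the best $L^1(\R)$-approximations of exponential type to $e^{-\lambda|x|}$ and to a class of its superpositions, which covers $\log|x|$ and $|x|^\alpha$ for $-1<\alpha<1$. We give a short proof of their theorem in full. The sign of the error comes from the maximum principle for an ordinary differential equation in $\lambda$. One estimate for partial sums then justifies integration in $\lambda$. No contour integral or integral representation of the error is needed.
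\end{abstract}

\maketitle

\section{Introduction}

We say that an entire function $F$ has exponential type at most $\sigma$ when $F(z)=O_\epsilon\bigl(e^{(\sigma+\epsilon)|z|}\bigr)$ for each $\epsilon>0$. For a function $f$ on the real line, the best approximation problem asks which $F$ of type at most $\pi$ makes
\begin{equation*}
\int_{-\infty}^\infty |f(x)-F(x)|\dx
\end{equation*}
as small as possible.

The problem goes back to Krein \cite{K}, Sz.-Nagy \cite{N} and Beurling (see \cite{V}). Sz.-Nagy's criteria, which concern the Fourier transform of $f$, were taken further by Vinogradov \cite{Vi} and Ganzburg \cite{G}. For the one-sided problem, Graham and Vaaler \cite{GV} treated $e^{-\lambda|x|}$ and obtained other functions by integrating in $\lambda$. Carneiro and Vaaler \cite{CV2} admitted more measures by first subtracting $e^{-\lambda}$, and in \cite{CV3} they solved the best approximation problem for the resulting class. This note gives a simpler proof of the main results of \cite{CV3}, which we now state.

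For $\lambda>0$ let
\begin{equation}\label{defK}
K(\lambda,z)=\frac{\cos\pi z}{\pi}\sum_{n\in\Z}\frac{(-1)^n e^{-\lambda|n-\frac12|}}{z-n+\frac12},
\qquad E(\lambda,x)=e^{-\lambda|x|}-K(\lambda,x).
\end{equation}
We write $s(x)=\sgn(\cos\pi x)$, $e(x)=e^{2\pi ix}$, and $\widehat F(t)=\int_{\R}F(x)e(-tx)\dx$.

\begin{theorem}[{\cite[Theorem 1.1]{CV3}}]\label{thm1}
Let $\lambda>0$ and $\delta>0$.
\begin{itemize}
\item[(i)] Every entire function $\widetilde K$ of exponential type at most $\pi\delta$ satisfies
\begin{equation*}
\int_{-\infty}^\infty\bigl|e^{-\lambda|x|}-\widetilde K(x)\bigr|\dx\ \ge\ \tfrac2\lambda-\tfrac2\lambda\sech\bigl(\tfrac{\lambda}{2\delta}\bigr).
\end{equation*}
Equality holds precisely for $\widetilde K(z)=K(\lambda/\delta,\delta z)$.
\item[(ii)] $\sgn E(\lambda,x)=s(x)$ at every real $x$.
\end{itemize}
\end{theorem}

Now let $\mu$ be a nonnegative Borel measure on $(0,\infty)$ with
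\begin{equation}\label{mu}
\int_0^\infty\frac{\lambda}{1+\lambda^2}\dmu<\infty,
\end{equation}
and put
\begin{equation*}
f_\mu(x)=\int_0^\infty\bigl\{e^{-\lambda|x|}-e^{-\lambda}\bigr\}\dmu .
\end{equation*}
The integrand is at most $\bigl||x|-1\bigr|\,\lambda e^{-\lambda\min\{1,|x|\}}$ in absolute value. So $f_\mu$ is finite and continuous on $\R\setminus\{0\}$, while $f_\mu(0)\in[0,\infty]$. The measure $\lambda^{-1}\mathrm{d}\lambda$ gives $-\log|x|$, and $\lambda^{-1-\alpha}\mathrm{d}\lambda$ gives $\Gamma(-\alpha)(|x|^\alpha-1)$ when $0<|\alpha|<1$. The candidate for the best approximation to $f_\mu$ is
\begin{equation}\label{defKmu}
K_\mu(z)=\lim_{N\to\infty}\frac{\cos\pi z}{\pi}\sum_{n=1-N}^{N}\frac{(-1)^nf_\mu(n-\frac12)}{z-n+\frac12}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{CV3}}]\label{thm2}
Let $\mu$ satisfy \eqref{mu}.
\begin{itemize}
\item[(i)] The convergence in \eqref{defKmu} is locally uniform on $\C$, and $K_\mu$ is a real entire function of exponential type at most $\pi$.
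\item[(ii)] $E(\,\cdot\,,x)\in L^1(\mu)$ for each real $x\ne0$.
\item[(iii)] At every real $x$,
\begin{equation}\label{err}
f_\mu(x)-K_\mu(x)=\int_0^\infty E(\lambda,x)\dmu .
\end{equation}
\item[(iv)] $f_\mu-K_\mu\in L^1(\R)$, with norm
\begin{equation}\label{normmu}
\int_{-\infty}^\infty|f_\mu(x)-K_\mu(x)|\dx=\int_0^\infty\bigl\{\tfrac2\lambda-\tfrac2\lambda\sech\bigl(\tfrac\lambda2\bigr)\bigr\}\dmu .
\end{equation}
\item[(v)] At each real $t\neq0$, the Fourier transform of $f_\mu-K_\mu$ equals
\begin{equation*}
\int_0^\infty\frac{2\lambda}{\lambda^2+4\pi^2t^2}\dmu-\int_0^\infty\widehat K(\lambda,t)\dmu .
\end{equation*}
\item[(vi)] For every entire $\widetilde K$ of exponential type at most $\pi$, the integral $\int_\R|f_\mu(x)-\widetilde K(x)|\dx$ is at least the right side of \eqref{normmu}.
\item[(vii)] The bound in {\rm(vi)} is attained by $\widetilde K=K_\mu$ and by no other function.
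\end{itemize}
\end{theorem}

Other types are reached by scaling. If $\nu$ is the image of $\mu$ under $\lambda\mapsto\lambda/\delta$, then $\nu$ satisfies \eqref{mu} and $f_\mu(x)=f_\nu(\delta x)+f_\mu(1/\delta)$. Hence Theorem \ref{thm2}, applied to $\nu$, gives the same seven statements for type $\pi\delta$, with
\begin{gather*}
K_\nu(\delta z)+f_\mu(1/\delta),\quad E(\lambda/\delta,\delta x),\quad \delta^{-1}\widehat K(\lambda/\delta,t/\delta),\quad \sech\bigl(\tfrac{\lambda}{2\delta}\bigr)\\
\text{in place of}\qquad K_\mu(z),\quad E(\lambda,x),\quad \widehat K(\lambda,t),\quad \sech\bigl(\tfrac\lambda2\bigr).
\end{gather*}
This is \cite[Theorem 1.3]{CV3}.

In \cite{CV3} the sign of $E$ is read from the formula
\begin{equation}\label{old}
E(\lambda,x)=\frac{\cos\pi x}{2\pi}\int_0^\infty\bigl\{\sech\bigl(\tfrac{\lambda-w}2\bigr)-\sech\bigl(\tfrac{\lambda+w}2\bigr)\bigr\}e^{-|x|w}\dw,
\end{equation}
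derived by converting the two halves of \eqref{defK} into Laplace integrals and continuing analytically. The passage to Theorem \ref{thm2} takes three more sections. They use contour integrals of functions analytic in a half plane, the positivity of $\widehat K$, and an approximation of $\mu$ by finite measures. Later methods reach more functions and more weights, and they too start from an integral representation of the error. Gaussian subordination \cite{CLV} uses theta functions and then tempered distributions. The papers \cite{L,CL3,LS} represent the reciprocal of a Laguerre--P\'olya function as a Laplace transform, and \cite{CL2} uses analogues of \eqref{old} for truncated functions.

We replace this machinery by two observations.
\begin{itemize}
\item[(a)] The operator $x^2-\partial_\lambda^2$ annihilates $e^{-\lambda|x|}$ and clears the denominators in the series for $K(\lambda,x)$. What remains is the derivative of a geometric series, so the maximum principle gives both the sign and the decay of $E$ (Lemma \ref{lemsign}).
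\item[(b)] One derivative in $\lambda$ turns a partial sum of \eqref{defK} into an alternating sum plus an absolutely bounded one. This gives a $\mu$-integrable majorant (Lemma \ref{lemsum}). Parts (i)--(iii) of Theorem \ref{thm2} then follow together by dominated convergence.
\end{itemize}
Apart from standard convergence theorems and Fourier uniqueness and inversion, we need only the product for the cosine, the partial fractions of the secant, and the Paley--Wiener theorem.

The interpolants and the plan of integrating an error of fixed sign are taken from \cite{GV,CV2,CV3}. Our sign argument, like \eqref{old}, rests in the end on the monotonicity of $\sech$. Lemmas \ref{lemPW} and \ref{lemcrit} are the classical duality argument \cite{K,N,V}, proved here for completeness. A maximum principle, for the heat operator, was used by Carneiro and Littmann \cite{CL1} to study the truncated theta functions in their integral representations. Here the principle is applied to the error itself. To our knowledge, (a) and (b) have not been used for this problem before.

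\section{Proof of Theorem \ref{thm1}}

For $n\ge1$ put $a_n=n-\hh$ and
\begin{equation*}
\ell_n(z)=\frac{2\cos\pi z}{\pi}\cdot\frac{(-1)^{n-1}a_n}{a_n^2-z^2}.
\end{equation*}
This real entire function equals $1$ at $\pm a_n$ and $0$ at the other points of $\Z+\hh$. Pairing the indices $n$ and $1-n$ in \eqref{defK} and \eqref{defKmu}, we get
\begin{equation}\label{paired}
K(\lambda,z)=\sum_{n=1}^\infty e^{-\lambda a_n}\ell_n(z),\qquad
K_\mu(z)=\lim_{N\to\infty}\sum_{n=1}^Nf_\mu(a_n)\ell_n(z).
\end{equation}
The partial fraction expansion of $\sec\pi z$ says that
\begin{equation}\label{one}
\sum_{n=1}^\infty\ell_n(z)=1\qquad(z\in\C),
\end{equation}
and the product $\cos\pi z=\prod_{k\ge1}(1-z^2/a_k^2)$ gives
\begin{equation}\label{prod}
\left|\frac{\cos\pi z}{a_n^2-z^2}\right|\le\frac1{a_n^2}\prod_{k=1}^\infty\Bigl(1+\frac{|z|^2}{a_k^2}\Bigr)=\frac{\cosh\pi|z|}{a_n^2}.
\end{equation}
By \eqref{prod}, the function $z\mapsto K(\lambda,z)$ is entire of exponential type at most $\pi$, and $K(\lambda,z)\to0$ as $\lambda\to\infty$. By \eqref{one} and Abel's theorem on power series, $K(\lambda,z)\to1$ as $\lambda\to0+$. We also record the geometric series
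\begin{equation}\label{geom}
2\sum_{n=1}^\infty(-1)^{n-1}e^{-\lambda a_n}=\sech\bigl(\tfrac\lambda2\bigr).
\end{equation}

\begin{lemma}\label{lemsign}
For $\lambda>0$ and real $x$ we have $\sgn E(\lambda,x)=s(x)$. If $x\ne0$, then $|E(\lambda,x)|\le(4\pi x^2)^{-1}$.
\end{lemma}

\begin{proof}
Both $E(\lambda,x)$ and $s(x)$ vanish on $\Z+\hh$. Fix any other real $x$ and set
\begin{equation*}
u(\lambda)=\frac{\pi E(\lambda,x)}{\cos\pi x}=\frac{\pi e^{-\lambda|x|}}{\cos\pi x}-2\sum_{n=1}^\infty\frac{(-1)^{n-1}a_n}{a_n^2-x^2}\,e^{-\lambda a_n}.
\end{equation*}
For $\lambda>0$ we may differentiate term by term. Using the derivative of \eqref{geom}, we obtain
\begin{equation}\label{ode}
x^2u(\lambda)-u''(\lambda)=2\sum_{n=1}^\infty(-1)^{n-1}a_ne^{-\lambda a_n}=\frac{\sinh(\lambda/2)}{2\cosh^2(\lambda/2)}\in\bigl(0,\tfrac14\bigr].
\end{equation}
The limits of $K$ found above show that $u(0+)=0$, and that $u(\infty)$ is $0$ if $x\ne0$ and $\pi$ if $x=0$.

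If $u$ took a value $\le0$ on $(0,\infty)$, it would therefore attain its minimum on that interval. At that point $u\le0$ and $u''\ge0$, contrary to \eqref{ode}. Hence $u>0$. If $x\neq0$, then $u$ attains a maximum on $(0,\infty)$. There $u''\le0$, so \eqref{ode} gives $x^2u\le\frac14$.
\end{proof}

This proves part (ii) of the theorem, and shows that $K(\lambda,\cdot)$ is integrable. For part (i) we use the $L^1$ form of the Paley--Wiener theorem \cite[Sections 6.7 and 6.8]{B}: if an entire function $F$ of exponential type at most $\pi$ is integrable on $\R$, then $\widehat F(t)=0$ for $|t|\ge\hh$.

\begin{lemma}\label{lemPW}
For such a function $F$ we have $\int_\R s(x)F(x)\dx=0$. If $F$ vanishes on $\Z+\hh$, then $F=0$.
\end{lemma}

\begin{proof}
The series $G(x)=\sum_{m\in\Z}(-1)^mF(x+m)$ converges in $L^1(-\hh,\hh)$. For each integer $k$,
\begin{equation*}
\int_{-1/2}^{1/2}G(x)\,e\bigl(-(k+\hh)x\bigr)\dx=\widehat F(k+\hh)=0 .
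\end{equation*}
Thus $G=0$ almost everywhere, and $\int_\R sF=\int_{-1/2}^{1/2}G=0$. Next, Fourier inversion gives
\begin{equation}\label{coef}
F(\hh-k)=\int_{-1/2}^{1/2}\widehat F(t)\,e(t/2)\,e(-kt)\dt .
\end{equation}
If all these Fourier coefficients vanish, then $\widehat F=0$, and so $F=0$.
\end{proof}

\begin{lemma}\label{lemcrit}
Let $f$ be continuous on $\R\setminus\{0\}$, and let $H$ be entire of exponential type at most $\pi$. Suppose that $f-H\in L^1(\R)$ and that $s\cdot(f-H)=|f-H|$ almost everywhere. Then every other entire function $\widetilde K$ of exponential type at most $\pi$ satisfies $\|f-\widetilde K\|_1>\|f-H\|_1$.
\end{lemma}

\begin{proof}
Suppose that $\|f-\widetilde K\|_1\le\|f-H\|_1$. Then $\widetilde K-H$ is integrable, so Lemma \ref{lemPW} gives
\begin{equation*}
\int_\R s\cdot(f-\widetilde K)=\int_\R s\cdot(f-H)=\|f-H\|_1\ge\|f-\widetilde K\|_1 .
\end{equation*}
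This forces $s\cdot(f-\widetilde K)=|f-\widetilde K|$ almost everywhere. Since $s$ changes sign at each point of $\Z+\hh$, continuity shows that both $f-\widetilde K$ and $f-H$ vanish at these points. So does $\widetilde K-H$, and Lemma \ref{lemPW} gives $\widetilde K=H$.
\end{proof}

By Lemmas \ref{lemsign} and \ref{lemcrit}, $K(\lambda,\cdot)$ is the unique best approximation of type at most $\pi$ to $e^{-\lambda|x|}$. To find the distance, note that $s(x)=1-2\sum_{a_n<x}(-1)^{n-1}$ for almost all $x>0$. Lemmas \ref{lemsign} and \ref{lemPW}, together with \eqref{geom}, then give
\begin{equation}\label{norm}
\begin{split}
\int_{-\infty}^\infty|E(\lambda,x)|\dx&=2\int_0^\infty s(x)e^{-\lambda x}\dx\\
&=\frac2\lambda\Bigl\{1-2\sum_{n=1}^\infty(-1)^{n-1}e^{-\lambda a_n}\Bigr\}=\tfrac2\lambda-\tfrac2\lambda\sech\bigl(\tfrac\lambda2\bigr).
\end{split}
\end{equation}
This is part (i) for $\delta=1$. The general case follows on applying it to $\lambda/\delta$ and $z\mapsto\widetilde K(z/\delta)$. \qed

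\section{Growth estimates for the partial sums}

Write $\omega(\lambda)=\min\{\lambda,\lambda^{-1}\}$ and $M(z)=(1+\pi|z|^2)e^{\pi|z|}$. Since $\omega(\lambda)\le2\lambda/(1+\lambda^2)$, condition \eqref{mu} makes $\omega$ integrable with respect to $\mu$.

\begin{lemma}\label{lemsum}
For all $N\ge1$, $\lambda>0$ and $z\in\C$,
\begin{equation*}
\left|\sum_{n=1}^N\bigl\{e^{-\lambda a_n}-e^{-\lambda}\bigr\}\ell_n(z)\right|\le4\,\omega(\lambda)M(z).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $N$ and $z$, and let $M=M(z)$ and $T(\lambda)=\sum_{n=1}^Ne^{-\lambda a_n}\ell_n(z)$ for $\lambda\ge0$. Because $a_n^2/(a_n^2-z^2)=1+z^2/(a_n^2-z^2)$, we have
\begin{equation*}
-T'(\lambda)=\frac{2\cos\pi z}{\pi}\sum_{n=1}^N(-1)^{n-1}e^{-\lambda a_n}+\frac{2z^2}{\pi}\sum_{n=1}^N(-1)^{n-1}e^{-\lambda a_n}\frac{\cos\pi z}{a_n^2-z^2}.
\end{equation*}
The first sum alternates with nonincreasing terms, so it lies between $0$ and $e^{-\lambda/2}$. For the second we use \eqref{prod} and $\sum a_n^{-2}=\pi^2/2$. The result is $|T'(\lambda)|\le Me^{-\lambda/2}$. As $T(\infty)=0$, integration gives
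\begin{equation*}
|T(\lambda)|\le2Me^{-\lambda/2}\quad\text{and}\quad|T(\lambda)-T(0)|\le M\lambda\qquad(\lambda\ge0).
\end{equation*}
The sum in the lemma is $T(\lambda)-e^{-\lambda}T(0)$. Its modulus is at most $4Me^{-\lambda/2}\le4M/\lambda$, and also at most $M\lambda+2M(1-e^{-\lambda})\le3M\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

By the definition of $f_\mu$,
\begin{equation}\label{finite}
\sum_{n=1}^Nf_\mu(a_n)\ell_n(z)=\int_0^\infty\sum_{n=1}^N\bigl\{e^{-\lambda a_n}-e^{-\lambda}\bigr\}\ell_n(z)\dmu .
\end{equation}
The integrand tends to $K(\lambda,z)-e^{-\lambda}$ by \eqref{paired} and \eqref{one}, and Lemma \ref{lemsum} dominates it. So the limit defining $K_\mu(z)$ exists for every $z\in\C$, and
\begin{equation}\label{key}
K_\mu(z)=\int_0^\infty\bigl\{K(\lambda,z)-e^{-\lambda}\bigr\}\dmu ,
\end{equation}
where the integral converges absolutely. Moreover, the real entire functions \eqref{finite} are all bounded by $4M(z)\int_0^\infty\omega(\lambda)\dmu$. By Vitali's theorem they converge locally uniformly. Their limit obeys the same bound, and so has exponential type at most $\pi$. This proves (i).

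Subtracting \eqref{key} from the definition of $f_\mu(x)$ proves (ii) and (iii). This includes $x=0$, where the integrand defining $f_\mu$ is nonnegative and both sides of \eqref{err} may be $+\infty$.

The sign of $E(\lambda,x)$ is $s(x)$ for every $\lambda$. Thus \eqref{err} gives
\begin{equation}\label{abs}
s(x)\{f_\mu(x)-K_\mu(x)\}=\int_0^\infty|E(\lambda,x)|\dmu=|f_\mu(x)-K_\mu(x)| .
\end{equation}
The measure $\mu$ is $\sigma$-finite by \eqref{mu}, so we may integrate in $x$ by Tonelli's theorem. With \eqref{norm} this yields \eqref{normmu}. The value is finite, because $1-\sech y\le\tanh^2y\le\min\{1,y^2\}$ shows that \eqref{norm} is at most $2\omega(\lambda)$. This proves (iv).

In particular, $E$ is integrable on $(0,\infty)\times\R$ with respect to $\mathrm{d}\mu\,\mathrm{d}x$. By Fubini's theorem, the Fourier transform of \eqref{err} is the absolutely convergent integral
\begin{equation*}
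\int_0^\infty\Bigl\{\frac{2\lambda}{\lambda^2+4\pi^2t^2}-\widehat K(\lambda,t)\Bigr\}\dmu .
\end{equation*}
When $t\ne0$ the first term is $\mu$-integrable by \eqref{mu}. Hence so is the second, and (v) follows.

Finally, (i), (iv) and \eqref{abs} are the hypotheses of Lemma \ref{lemcrit} for $f=f_\mu$ and $H=K_\mu$. That lemma gives (vi) and (vii). \qed

\medskip

\noindent\emph{Remark.} The proof did not need the value of $\widehat K(\lambda,t)$, but \eqref{coef} supplies it. For $|t|\le\hh$,
\begin{equation*}
\widehat K(\lambda,t)=2\sum_{n=1}^\infty e^{-\lambda a_n}\cos(2\pi a_nt)=\frac{\sinh(\lambda/2)\cos\pi t}{\sinh^2(\lambda/2)+\sin^2\pi t}.
\end{equation*}
This formula and Theorem \ref{thm1} are the inputs from which \cite[Section 6]{CV3} derives the periodic analogues by Poisson summation. That derivation applies unchanged.

\end{document}
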